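\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ex}{\textup{ex}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Span}{Span}

\title{$C_{10}$ has Tur\'an density between $6/47$ and $1/4$ in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ex(Q_n,C_{10})$ be the largest size of a subgraph of the hypercube $Q_n$ with no cycle of length ten. We prove that
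\[
\frac{6}{47}\cdot e(Q_n)<\ex(Q_n,C_{10})\leq\Big(\frac14-\eps\Big)\cdot e(Q_n)
\]
for an absolute constant $\eps>0$ and all large $n$. This improves the constants $1/8$ and $0.36577$ obtained by Peji\'c, and answers two questions of that author in the negative: the Tur\'an density of $C_{10}$ in the hypercube is larger than $1/8$, and it is smaller than that of $C_6$. The lower bound refines the linear-algebraic constructions of Grebennikov and Marciano and of Peji\'c. The upper bound is spectral.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of the hypercube $Q_n$ are the subsets of $[n]=\{1,\ldots,n\}$, and two of them form an edge \emph{of direction $i$} when their symmetric difference is $\{i\}$. Given a graph $H$, we write $\ex(Q_n,H)$ for the largest number of edges in an $H$-free subgraph of $Q_n$. By averaging over subcubes, the ratio $\ex(Q_n,H)/e(Q_n)$ is non-increasing in $n$. Its limit $\pi(H)$ is the \emph{Tur\'an density of $H$ in the hypercube}.

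The problem of estimating this quantity for even cycles goes back to Erd\H{o}s~\cite{Erdos}. It is easy to show that $\pi(C_4)\geq1/2$, and for the hexagon we know that
\[
1/3\leq\pi(C_6)\leq0.36577,
\]
by results of Conder~\cite{Conder} and Baber~\cite{Baber}. Chung~\cite{Chung} and F\"uredi and \"Ozkahya~\cite{FO} proved that $C_8$ and all even cycles of length at least $12$ have density zero (see also~\cite{Conlon}). The remaining case was settled by Grebennikov and Marciano~\cite{GM}, who adapted a construction over $\F_2$ of Ellis, Ivan and Leader~\cite{EIL} to show that $\pi(C_{10})>0.036$. The best upper bound at that time was $1/\sqrt2$, due to Axenovich and Martin~\cite{AM}. Both bounds were recently improved by Peji\'c~\cite{Pejic}, who proved that
\[
1/8\leq\pi(C_{10})\leq\pi(C_6)
\]
and asked, for each of the two inequalities, whether it is an equality. We show that both are strict.

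\begin{theorem}\label{thm:lower}
For every $n\in\N$,
\[
\ex(Q_n,C_{10})>\frac{6}{47}\cdot e(Q_n)>0.1276\cdot e(Q_n).
\]
\end{theorem}

Our upper bound applies to all subgraphs of $Q_n$, however few vertices they have.

\begin{theorem}\label{thm:upper}
There is a constant $\eps>0$ such that, for all sufficiently large $n$, every $C_{10}$-free subgraph of $Q_n$ has average degree at most $(1/4-\eps)n$. In particular,
\[
\pi(C_{10})<1/4<\pi(C_6).
\]
\end{theorem}

We do not determine $\pi(C_{10})$, and we make no attempt to compute $\eps$. The proof of Theorem~\ref{thm:upper} starts with a short eigenvalue argument, which bounds the average degree by $n/4+O(1)$. We then show that a graph close to this bound has enough structure to contain a $C_{10}$.

For $r\in[n]$, let $L_r(n)$ be the subgraph of $Q_n$ induced by the sets of size $r-1$ (the \emph{lower} vertices) and of size $r$ (the \emph{upper} vertices). Put $\widehat X=X\cup\{0\}$ if $X$ is a lower vertex, and $\widehat X=X$ if $X$ is an upper vertex. We call a set $\cX$ of vertices of $L_r(n)$ \emph{ternary} if there are vectors $w_0,w_1,\ldots,w_n$ in an $r$-dimensional space over $\F_3$ such that $(w_i)_{i\in\widehat X}$ is a basis for every $X\in\cX$. Sets of this kind were introduced over $\F_2$ in~\cite{GM}. The advantage of $\F_3$ was discovered by Peji\'c, and the following lemma restates the key step of~\cite[Section~3]{Pejic}. We include a proof in Section~\ref{sec:lemma}.

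\begin{lemma}[\cite{Pejic}]\label{lem:ternary}
If $\cX$ is ternary, then the subgraph of $L_r(n)$ induced by $\cX$ has a $2$-colouring of its edges with no monochromatic $C_{10}$.
\end{lemma}

The bound $1/8$ is obtained in~\cite{Pejic} by sampling the vectors repeatedly and independently, each sample taking those of its bases that have not been taken before. In effect, this partitions a layer into ternary sets so that about half of the edges lie inside the parts. We keep the repeated sampling, but extract much more from each sample. Most vertices that fail to be bases have corank one, and we show that most of these can be arranged into further ternary sets, indexed either by a hyperplane or by a linear dependency. This gives the following theorem.

\begin{theorem}\label{thm:partition}
For every $n\in\N$ and $r\in[n]$, the vertices of $L_r(n)$ can be partitioned into ternary sets so that more than $\frac{24}{47}\cdot e(L_r(n))$ edges have both ends in the same part.
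\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower} using Theorem~\ref{thm:partition}}]
Take such a partition of $L_r(n)$ for each odd $r$. In each part, keep the larger colour class of the colouring given by Lemma~\ref{lem:ternary}. The resulting graphs are $C_{10}$-free and pairwise vertex-disjoint, so their union $G$ is $C_{10}$-free. Since $e(L_r(n))=n\binom{n-1}{r-1}$, we have
\[
e(G)>\frac{12}{47}\sum_{r\text{ odd}}e\big(L_r(n)\big)\geq\frac{6}{47}\cdot e(Q_n).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:partition}}

Choose $v_0,\ldots,v_n,u_0,\ldots,u_n$ independently and uniformly at random from $V=\F_3^r$. For a vertex $X$ of $L_r(n)$, let
\[
H(X)=\Span\big\{v_i:i\in\widehat X\big\}.
\]
If $\dim H(X)=r-1$, then the vectors $z\in\F_3^{\{0\}\cup[n]}$ that are supported on $\widehat X$ and satisfy $\sum_iz_iv_i=0$ form a one-dimensional space $K(X)$. In this case we call $X$ \emph{good} if
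\[
u(z):=\sum_iz_iu_i\notin H(X),
\]
where $z$ spans $K(X)$. Once the vectors $v_i$ are fixed, $u(z)$ is uniformly distributed in $V$.

We now sort some of the vertices into disjoint \emph{classes}. The class $\cA$ consists of all $X$ with $H(X)=V$. A vertex $X$ with $\dim H(X)=r-1$ is put
\begin{itemize}
\item in $\cB_{H(X)}$ if it is a lower vertex and $(v_i)_{i\in X}$ is linearly independent;
\item in $\cB_{H(X)}$ if it is a good upper vertex and $v_0\in H(X)$;
\item in $\cC_{K(X)}$ if it is an upper vertex and $v_0\notin H(X)$;
\item in $\cC_{K(X)}$ if it is a good lower vertex and $(v_i)_{i\in X}$ is linearly dependent.
\end{itemize}
All other vertices are left out. A vertex is \emph{covered} if it belongs to some class.

\begin{claim}\label{claim:classes}
Every class is ternary.
\end{claim}

\begin{proof}
For $\cA$ we take $w_i=v_i$ for all $i$.

For $\cB_H$, fix a linear functional $\varphi$ on $V$ with kernel $H$ and a linear projection $\rho$ from $V$ onto $H$. Define vectors in $H\oplus\F_3$ by
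\[
w_0=(0,1)\qquad\text{and}\qquad w_i=\big(\rho(v_i),\varphi(u_i)\big)\quad\text{for }i\in[n].
\]
If $S\in\cB_H$ is a lower vertex, then $(v_i)_{i\in S}$ is a basis of $H$, so $(w_i)_{i\in\widehat S}$ is a basis of $H\oplus\F_3$. If $T\in\cB_H$ is an upper vertex, then $\rho(v_i)=v_i$ for all $i\in T$, so any dependency $z$ of $(w_i)_{i\in T}$ lies in $K(T)$. But for nonzero $z\in K(T)$ we have $\sum_iz_iw_i=(0,\varphi(u(z)))\neq0$, as $T$ is good. Hence $(w_i)_{i\in T}$ is a basis.

For a nonempty class $\cC_K$, let $z$ span $K$, and note that $z_0=0$. Fix $p$ with $z_p\neq0$, and put
\[
w_0=u(z),\qquad w_p=v_0\qquad\text{and}\qquad w_i=v_i\quad\text{for }i\in[n]\setminus\{p\}.
\]
Every $X\in\cC_K$ contains $p$, and $(v_i)_{i\in\widehat X\setminus\{p\}}$ is a basis of $H(X)$. The family $(w_i)_{i\in\widehat X}$ consists of this basis and one more vector, which is $v_0$ if $X$ is an upper vertex and $u(z)$ if $X$ is a lower vertex. In both cases the extra vector lies outside $H(X)$, so we obtain a basis of $V$.
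\end{proof}

Fix an edge of $L_r(n)$, with lower end $S$ and upper end $T=S\cup\{i\}$. Let $\alpha$ be the probability that $S$ and $T$ belong to the same class, and let $\beta$ be the probability that at least one of them is covered.

\begin{claim}\label{claim:ratio}
$\alpha>\dfrac{24}{47}\cdot\beta$.
\end{claim}

\begin{proof}
We condition on $(v_j)_{j\in S}$. Let $W$ be the span of these vectors, and put
\[
p_0=\PP(\dim W=r-1)\qquad\text{and}\qquad p_1=\PP(\dim W=r-2).
\]
If $\dim W\leq r-3$, then neither $S$ nor $T$ is covered.

Suppose that $\dim W=r-1$. Then $S$ is always covered: it lies in $\cA$ if $v_0\notin W$, and in $\cB_W$ otherwise. The vertex $T$ is in the same class exactly when either $v_0,v_i\notin W$, or $v_0,v_i\in W$ and $T$ is good. This has probability
\[
\frac49+\frac19\cdot\frac23=\frac{14}{27}.
\]

Suppose next that $\dim W=r-2$, so that neither vertex is in $\cA$. Let $z$ span the space $K$ of dependencies of $(v_j)_{j\in S}$. The images $a,b,y$ of $v_0,v_i,u(z)$ in $V/W\cong\F_3^2$ are independent and uniform. We have $\dim H(S)=r-1$ if and only if $a\neq0$, and in that case $K(S)=K$, and $S$ is good if and only if $y\notin\Span\{a\}$. The same holds for $T$, with $b$ in place of $a$. There are three possibilities.
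\begin{itemize}
\item With probability $48/81$, the vectors $a$ and $b$ are linearly independent. Then $T\in\cC_K$, and $S\in\cC_K$ with conditional probability $2/3$.
\item With probability $32/81$, they span a line. Then $S$ and $T$ are not in the same class, and at least one of them is covered if and only if $y$ is outside this line. The latter has conditional probability $2/3$.
\item With probability $1/81$, we have $a=b=0$, and neither vertex is covered.
\end{itemize}
Altogether,
\[
\alpha=\frac{14}{27}\,p_0+\frac{96}{243}\,p_1\qquad\text{and}\qquad\beta=p_0+\frac{208}{243}\,p_1,
\]
and so
\[
47\alpha-24\beta=\frac{10}{27}\Big(p_0-\frac{16}{3}\,p_1\Big).
\]

It remains to check that $p_1<3p_0/16$. If $r=1$, then $p_0=1$ and $p_1=0$. For $r\geq2$ we have $p_0=\prod_{k=2}^r(1-3^{-k})$. To compute $p_1$, note that there are $(3^{r-1}-1)/2$ choices for $K$. A given choice occurs when a certain $r-2$ of the vectors are linearly independent and the last one equals a prescribed combination of them. Therefore
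\[
p_1=\frac{3^{r-1}-1}{2}\cdot3^{-r}\prod_{k=3}^r\big(1-3^{-k}\big)<\frac16\cdot\frac98\cdot p_0=\frac{3}{16}\,p_0.\qedhere
\]
\end{proof}

To finish, we follow~\cite{Pejic} and repeat the experiment in independent rounds. Almost surely, every vertex is covered in some round. Label each vertex with the first round in which it is covered, together with its class in that round, and partition the vertices according to their labels. A subset of a ternary set is ternary, so all parts are ternary by Claim~\ref{claim:classes}.

The ends of an edge receive the same label precisely when they share a class in the first round that covers either of them. By Claim~\ref{claim:ratio}, this has probability
\[
\sum_{t\geq0}(1-\beta)^t\alpha=\frac\alpha\beta>\frac{24}{47}.
\]
By linearity of expectation, some outcome gives the required partition. \qed

\section{Proof of Theorem~\ref{thm:upper}}

Suppose that the theorem is false. Then, for a sequence of values of $n$ tending to infinity, there is a $C_{10}$-free graph $G\subset Q_n$ with average degree $\bar d\geq(1/4-o(1))n$. After passing to a subgraph of largest average degree, we may assume that all degrees are at least $\bar d/2\geq n/9$. Let $N$ be the number of vertices of $G$, and let $D=N\bar d=\Theta(Nn)$ be the sum of its degrees.

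For a vertex $x$ of $G$, let $I(x)$ be the set of directions of the edges of $G$ at $x$, and put $d(x)=|I(x)|$. We write $x^a$, $x^{ab}$, and so on, for the vertex obtained from $x$ by changing the listed coordinates. All walks are in $G$. A walk is determined by its first vertex and its \emph{word}, which is the sequence of directions of its edges.

Let $M$ be the normalised adjacency matrix of $G$, with entry $1/\sqrt{d(x)d(y)}$ when $xy$ is an edge and $0$ otherwise. It is symmetric, its eigenvalues lie in $[-1,1]$, and the unit vector $\psi(x)=\sqrt{d(x)/D}$ satisfies $M\psi=\psi$. For $j\in[n]$, let $g_j$ be the indicator function of $\{x:j\in I(x)\}$. For $\ell\in\{2,3\}$, define
\begin{equation}\label{eq:moments}
m_\ell=\sum_{j=1}^n\langle g_j,M^\ell g_j\rangle=\sum_{x_0,\ldots,x_\ell}\frac{|I(x_0)\cap I(x_\ell)|}{\sqrt{d(x_0)}\,d(x_1)\cdots d(x_{\ell-1})\sqrt{d(x_\ell)}},
\end{equation}
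where the last sum is over all walks of length $\ell$. We bound $m_2$ and $m_3$ from above by gluing pairs of paths of length five.

\begin{claim}\label{claim:m3}
$m_3=O(N)$.
\end{claim}

\begin{proof}
By~\eqref{eq:moments}, $m_3$ is at most $(9/n)^3$ times the number of walks with a word of the form $jabcj$. There are $O(Nn^3)$ such walks in which $j,a,b,c$ are not all distinct. Now fix the first vertex $x$ and distinct $a,b,c$. For $j\notin\{a,b,c\}$, the walk is a path from $x$ to $x^{abc}$, whose internal vertices differ from $x$ in coordinate $j$ and in no other coordinate outside $\{a,b,c\}$. Two values of $j$ would therefore give a $C_{10}$. So there are $O(Nn^3)$ walks in total.
\end{proof}

Give each walk $x_0x_1x_2x_3$ the weight $1/(d(x_1)d(x_2))$, and write $\omega(\cdot)$ for the weight of a set of such walks. Summing over the middle edge shows that the total weight is $D$. Let $\cE$ be the set of these walks whose word $abc$ satisfies $a\in I(x_3)$, and let $\cE'$ be the set of those with $c\in I(x_0)$. Reversing a walk interchanges $\cE$ and $\cE'$, so $\omega(\cE)=\omega(\cE')$.

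\begin{claim}\label{claim:m2}
We have $|\cE\cap\cE'|=O(Nn^2)$ and $m_2\leq\omega(\cE)\leq D/2+O(N)$.
\end{claim}

\begin{proof}
The first bound uses the argument by which hexagons are counted in~\cite{Pejic}. A walk in $\cE\cap\cE'$ extends to a walk with word $cabca$ from some vertex $x$ to $x^b$. There are $O(Nn^2)$ of these in which $a,b,c$ are not all distinct. The others are paths whose internal vertices differ from $x$ in coordinate $a$ or $c$, and in no coordinate outside $\{a,b,c\}$. For fixed $x$ and $b$, two such paths with disjoint pairs $\{a,c\}$ would form a $C_{10}$. So any two of the pairs intersect, and there are at most $4n$ paths. This proves the first bound, and it follows that
\[
2\,\omega(\cE)\leq D+\omega(\cE\cap\cE')=D+O(N).
\]
Finally, by~\eqref{eq:moments}, the AM--GM inequality and the symmetry between $x_0$ and $x_2$,
\[
m_2\leq\sum_{x_0,x_1,x_2}\frac{|I(x_0)\cap I(x_2)|}{d(x_0)d(x_1)}=\omega(\cE).
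\]
The equality holds because the walks in $\cE$ are exactly those of the form $x_0^j\,x_0x_1x_2$ with $j\in I(x_0)\cap I(x_2)$.
\end{proof}

Put $\theta_j=\langle g_j,\psi\rangle$. By convexity,
\begin{equation}\label{eq:jensen}
\sum_j\theta_j=D^{-1/2}\sum_xd(x)^{3/2}\geq\sqrt{D\bar d}.
\end{equation}
The polynomial $\lambda^2+\lambda^3$ is non-negative on $[-1,1]$ and equals $2$ at $\lambda=1$, so we have $\langle g_j,(M^2+M^3)g_j\rangle\geq2\theta_j^2$. Combining this with the two claims gives
\begin{equation}\label{eq:chain}
\frac{2D\bar d}{n}\leq\frac2n\Big(\sum_j\theta_j\Big)^2\leq2\sum_j\theta_j^2\leq m_2+m_3\leq\omega(\cE)+O(N)\leq\frac D2+O(N).
\end{equation}
Hence $\bar d\leq n/4+O(1)$, which is already enough to show that $\pi(C_{10})\leq1/4$.

Since $\bar d\geq(1/4-o(1))n$, every expression in~\eqref{eq:chain} equals $D/2+o(D)$. We shall derive a contradiction from this. For objects that are specified by a vertex of $G$ and $\ell$ directions, such as walks of length $\ell$, \emph{almost all} will mean all but $o(Nn^\ell)$. We use Markov's inequality without further comment.

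\begin{claim}\label{claim:structure}
There are sets $J(x)\subset[n]$ such that the following hold.
\begin{enumerate}
\item[(i)] Almost every walk of length three, with first vertex $x$ and word $abc$, satisfies
\begin{equation}\label{eq:rule}
\text{exactly one of}\quad c\in I(x)\quad\text{and}\quad a\in I(x^{abc}).
\end{equation}
\item[(ii)] For almost every edge $xy$, we have $|J(x)|=n/2+o(n)$ and $|I(y)\setminus J(x)|=o(n)$, and all but $o(n)$ directions lie in exactly one of $J(x)$ and $J(y)$.
\item[(iii)] For almost every walk $xyz$, we have $|I(x)\setminus I(z)|\geq n/8-o(n)$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $\omega(\cE\cup\cE')=2\,\omega(\cE)-O(N)=D-o(D)$, and each walk has weight at least $1/n^2$. So almost every walk lies in $\cE\cup\cE'$. Together with Claim~\ref{claim:m2}, this proves~(i).

Near-equality in~\eqref{eq:jensen} and the strict convexity of $t^{3/2}$ imply that $d(x)=n/4+o(n)$ for almost all $x$. Consequently, for almost all $x$ and every $f\colon V(G)\to[0,3]$,
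\begin{equation}\label{eq:average}
Mf(x)=\frac4n\sum_{y:\,xy\in E(G)}f(y)+o(1).
\end{equation}
Near-equality in the second inequality of~\eqref{eq:chain} implies that $\theta_j=(1/4+o(1))\sqrt N$ for all but $o(n)$ values of $j$. Thus $2\theta_j\psi(x)=1/2+o(1)$ for almost all pairs $(x,j)$.

Let $h_j=Mg_j$, and note that $0\leq h_j\leq3$. Since $(\lambda+\lambda^2)^2\leq2(\lambda^2+\lambda^3)$ on $[-1,1]$, the spectral decomposition of $g_j-\theta_j\psi$ gives
\[
\sum_j\big\|h_j+Mh_j-2\theta_j\psi\big\|^2\leq2\Big(m_2+m_3-2\sum_j\theta_j^2\Big)=o(Nn).
\]
Also, $\sum_j\langle h_j,Mh_j\rangle=m_3=o(Nn)$. So, for almost all $(x,j)$, the non-negative numbers $h_j(x)$ and $Mh_j(x)$ have sum $1/2+o(1)$ and product $o(1)$. Setting $J(x)=\{j:h_j(x)>1/4\}$, we obtain
\begin{equation}\label{eq:dichotomy}
h_j(x)=\tfrac12\cdot\mathbf 1[j\in J(x)]+o(1)\qquad\text{and}\qquad Mh_j(x)=\tfrac12\cdot\mathbf 1[j\notin J(x)]+o(1)
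\end{equation}
for almost all $(x,j)$.

By~\eqref{eq:average}, for almost all $x$ we have
\[
\sum_jh_j(x)=\frac n4+o(n)\qquad\text{and}\qquad\sum_{j\notin J(x)}h_j(x)=\frac4n\sum_{y:\,xy\in E(G)}|I(y)\setminus J(x)|+o(n).
\]
In view of~\eqref{eq:dichotomy}, these give the first two assertions of~(ii). Applying~\eqref{eq:average} to $h_j$ and using both parts of~\eqref{eq:dichotomy}, we see that, for almost all $(x,j)$, the proportion of neighbours $y$ of $x$ with $j\in J(y)$ is $\mathbf 1[j\notin J(x)]+o(1)$. This is the last assertion of~(ii).

For~(iii), let $j$ be the direction of $yz$. For almost all walks $xyz$, we have $j\in J(x)$ by~(ii), and $h_j(x)=1/2+o(1)$ by~\eqref{eq:dichotomy}. By~\eqref{eq:average}, there are then $n/8+o(n)$ directions $a\in I(x)$ with $j\in I(x^a)$. Each of them satisfies $a\notin I(z)$, unless the walk $x^axyz$ violates~\eqref{eq:rule}. So~(iii) follows from~(i).
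\end{proof}

An \emph{octagon} is a closed walk with word $pqstqpts$, where $p,q,s,t$ are distinct. If it starts at $x$, then its vertices are
\[
x,\quad x^p,\quad x^{pq},\quad x^{pqs},\quad x^{pqst},\quad x^{pst},\quad x^{st},\quad x^s,
\]
and we call $x$, $x^{pq}$, $x^{pqst}$ and $x^{st}$ its \emph{corners}. Starting the walk at any other corner again gives an octagon. A direction $k$ is \emph{full} for an octagon if $k\in I(y)$ for all four corners $y$. It is \emph{alternating} if this holds for two opposite corners and fails for the other two. Let $F$ and $A$ be the numbers of pairs (octagon, $k$) in which $k$ is full and alternating, respectively.

\begin{claim}\label{claim:compare}
$F\leq A+o(Nn^5)$.
\end{claim}

\begin{proof}
There are at most $Nn^4$ octagons, and each walk of length $\ell\leq2$ occurs in $O(n^{4-\ell})$ of them. So, in almost every octagon, all edges satisfy Claim~\ref{claim:structure}(ii) and all subwalks of length two satisfy Claim~\ref{claim:structure}(iii). Consider such an octagon, with corners $y_1,y_2,y_3,y_4$ in cyclic order and $y_5=y_1$. By~(ii), the sets $J(\cdot)$ of its other four vertices agree up to $o(n)$ elements, and each $I(y_i)$ is contained in them up to $o(n)$ elements. Thus
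\[
\Big|\bigcup_{i=1}^4I(y_i)\Big|\leq\frac n2+o(n),\qquad\text{while}\qquad\sum_{i=1}^4\big|I(y_i)\setminus I(y_{i+1})\big|\geq\frac n2-o(n)
\]
by~(iii). A direction in the union contributes $0$ to the sum if it is full, $2$ if it is alternating, and $1$ otherwise. So the number of full directions exceeds the number of alternating ones by at most $o(n)$. The claim follows by summing over all octagons.
\end{proof}

\begin{claim}\label{claim:full}
$F=\Omega(Nn^5)$.
\end{claim}

\begin{proof}
As $m_2=D/2+o(D)$, it follows from~\eqref{eq:moments} that the sum of $|I(x_0)\cap I(x_2)|$ over all walks $x_0x_1x_2$ is $\Omega(Nn^3)$. There are at most $Nn^2$ such walks, so the sum of $|I(x_0)\cap I(x_2)|^2$ is $\Omega(Nn^4)$. In other words, there are $\Omega(Nn^4)$ tuples $(y,p,q,k,s)$ such that $spqs$ is the word of a walk from $y$ and $k\in I(y^s)\cap I(y^{spq})$.

There are at most $Nn^3$ choices of $(y,p,q,k)$. By the Cauchy--Schwarz inequality, there are therefore $\Omega(Nn^5)$ pairs of such tuples of the form $(y,p,q,k,s)$ and $(y,p,q,k,t)$. In all but $O(Nn^4)$ of them, $p,q,s,t$ are distinct. Each remaining pair gives an octagon with first vertex $y^s$ and word $pqstqpts$, for which $k$ is full, and different pairs give different contributions to $F$.
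\end{proof}

\begin{claim}\label{claim:alternating}
$A=o(Nn^5)$.
\end{claim}

\begin{proof}
By symmetry, it suffices to count the octagons, with first vertex $x$ and word $pqstqpts$, together with the directions $k\notin\{p,q,s,t\}$ such that
\[
k\in I(x^{pq})\cap I(x^{st})\qquad\text{and}\qquad k\notin I(x)\cup I(x^{pqst}).
\]
Consider the seven walks below, in order, and suppose that each satisfies~\eqref{eq:rule}. The edges of each walk, and the fact listed as known, come from the octagon, the assumptions on $k$, or the earlier rows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
\text{first vertex}&\text{word}&\text{known}&\text{conclusion}\\\hline
x^{p}&pst&p\in I(x^{st})&t\notin I(x^{p})\\
x^{pqk}&kst&k\notin I(x^{pqst})&t\in I(x^{pqk})\\
x^{p}&qkt&t\notin I(x^{p})&q\in I(x^{pqkt})\\
x&stk&k\notin I(x)&s\in I(x^{skt})\\
x&pqk&k\notin I(x)&p\in I(x^{pqk})\\
x^{p}&qkp&p\in I(x^{p})&q\notin I(x^{qk})\\
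x^{pkt}&qtp&q\notin I(x^{qk})&p\in I(x^{pkt})
\end{array}
\]
Then $G$ contains the $10$-cycle
\[
x,\quad x^p,\quad x^{pq},\quad x^{pqk},\quad x^{pqkt},\quad x^{pkt},\quad x^{kt},\quad x^{skt},\quad x^{st},\quad x^s,
\]
which is impossible. So some row is a walk in $G$ that violates~\eqref{eq:rule}. By Claim~\ref{claim:structure}(i), there are $o(Nn^3)$ such walks. The walk, the number of the row and the two remaining directions determine $(x,p,q,s,t,k)$, and the claim follows.
\end{proof}

Claims~\ref{claim:compare}, \ref{claim:full} and~\ref{claim:alternating} contradict one another, which proves the bound on the average degree. Applying it to spanning subgraphs gives $\pi(C_{10})\leq1/4-\eps$, whereas $\pi(C_6)\geq1/3$ by~\cite{Conder}. \qed

\section{Proof of Lemma~\ref{lem:ternary}}\label{sec:lemma}

We follow Peji\'c~\cite{Pejic}. The classification of the $10$-cycles in a layer, which we derive along the way, is due to Axenovich, Martin and Winter~\cite{AMW}.

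Let $w_0,\ldots,w_n$ witness that $\cX$ is ternary. Colour the edge between $S$ and $T=S\cup\{i\}$ by the coefficient of $w_i$ in the expansion of $w_0$ in the basis $(w_j)_{j\in T}$. This coefficient is nonzero, since $(w_j)_{j\in\widehat S}$ is a basis. Suppose that there is a monochromatic $C_{10}$. Replacing $w_0$ by $-w_0$ if necessary, we may assume that its colour is $1$. Then each of its edges satisfies
\begin{equation}\label{eq:colour}
w_0-w_i\in\Span\{w_j:j\in S\}.
\end{equation}

As we go around the cycle, elements are alternately removed and added. Successive edges of the same direction are therefore an odd number of steps apart, and hence at least three steps apart. So no direction occurs four times, and there are five directions, each added once and removed once. Let $T_1,\ldots,T_5$ be the upper vertices in cyclic order, with indices taken modulo $5$. After relabelling, $T_{t+1}$ is obtained from $T_t$ by removing $t$ and adding $\sigma(t)$, where $\sigma$ is a permutation of $\{1,\ldots,5\}$ with $\sigma(t)\notin\{t,t+1\}$.

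The permutation $t\mapsto\sigma(t)-3$ moves each point by at most one step cyclically. It is thus a rotation by $\pm1$, or a product of at most two disjoint transpositions of neighbouring points. Omit the elements common to all the $T_t$, and take the quotient by the span of their vectors. Up to a cyclic relabelling, $(T_1,\ldots,T_5)$ is then one of the following:
\begin{align*}
&\text{(a) }(12,23,34,45,51),&&\text{(b) }(1234,2345,3451,4512,5123),\\
&\text{(c) }(123,235,345,451,512),&&\text{(d) }(123,235,345,452,512),\\
&\text{(e) }(123,234,345,451,512).
\end{align*}

By~\eqref{eq:colour}, the vector $w_{\sigma(t)}-w_t$ is spanned by the vectors indexed by $T_t\cap T_{t+1}$. So replacing $w_t$ by $w_{\sigma(t)}$ in the same position does not change the determinant of an ordered basis indexed by $T_t$. In cases (a), (b) and (c), the five replacements are, respectively,
\begin{gather*}
12\to32\to34\to54\to51\to21,\\
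1234\to5234\to5134\to5124\to5123\to4123,\\
123\to523\to543\to541\to521\to321.
\end{gather*}
Each ends in an odd permutation of the initial ordering. The determinant thus equals its own negative, so it is zero, a contradiction.

In case (d), the edges at $T_3$ and $T_4$ give
\[
w_0=w_3+w_4+\lambda w_5=w_2+w_4+\mu w_5
\]
for some $\lambda,\mu\in\F_3$. Then $w_2,w_3,w_5$ are linearly dependent, although they form the basis indexed by $T_2$.

In case (e), there are $\lambda_1,\ldots,\lambda_5\in\F_3$ with $w_0=w_t+\lambda_tw_{t+1}+w_{t+2}$ for all $t\in\{1,\ldots,5\}$. Expand all vectors in the basis $w_1,w_2,w_3$. By the equations for $t=1,2,5$, the coefficient of $w_2$ is $\lambda_1$ in $w_0$, and is $\lambda_1-1$ in both $w_4$ and $w_5$. The equation for $t=3$ now gives $\lambda_3(\lambda_1-1)=1$. By cyclic symmetry, $\lambda_{t+2}(\lambda_t-1)=1$ for every $t$. So no $\lambda_t$ is $0$ or $1$, and all of them equal $-1$. But then $\lambda_3(\lambda_1-1)=2\neq1$, a final contradiction. \qed

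\end{document}
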